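\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\CE{\mathcal E}
\def\CM{\mathcal M}
\def\CN{\mathcal N}
\def\CR{\mathcal R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Deformations of subfactors]{On the classification of subfactors of the free group factor up to deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By forming free products of subfactors over their principal graphs, we show that every extremal finite index subfactor of the free group factor deforms, with constant planar algebra, into the Guionnet-Jones-Shlyakhtenko subfactor. We deduce that the deformation classes of finite index subfactors are the connected components of the set of Jones indices. We also show that the automorphism group of the free group factor is contractible.
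\end{abstract}

\maketitle

Guionnet, Jones and Shlyakhtenko (GJS) associate a subfactor to every subfactor planar algebra $P$ \cite{GJS1}. Its two factors are interpolated free group factors when $P$ has finite depth \cite{KS,GJS2} and are $LF(\infty)$ otherwise \cite{Har}. By \cite{OAI} (see also \cite{Shl3}) all of these are one factor $M=LF(\infty)\cong LF(2)$. That every $P$ occurs in $M$ was first proved by Popa and Shlyakhtenko \cite{PS}. The converse question is how far $P$ determines a subfactor of $M$. For the hyperfinite factor and amenable $P$ it does so up to isomorphism \cite{Pop3}. For $M$ we know of no classification result that applies to arbitrary subfactors.

We prove one, with deformation in place of isomorphism. A \emph{deformation} is a family $(N_t)_{0\le t\le 1}$ of finite index subfactors of $M$ such that $[M:N_t]$ is continuous in $t$ and, for each $x\in M$, the trace preserving conditional expectation $E_{N_t}(x)$ is $\|\cdot\|_2$-continuous in $t$.

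\begin{theorem}\label{main}
Let $N_0$ and $N_1$ be finite index subfactors of the free group factor $M$.
\begin{enumerate}
\item If they are extremal and have the same planar algebra $P$, they are joined by a deformation all of whose members are extremal with planar algebra $P$.
\item If they have the same index, they are joined by a deformation in which $N_t$ is irreducible with Temperley-Lieb planar algebra for $0<t<1$.
\item They are joined by a deformation if and only if their indices are equal or are both at least $4$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the depth or amenability of $P$, or about the isomorphism class of the $N_i$. The theorem falls short of a classification up to isomorphism. We have not been able to decide whether a finite depth subfactor of $M$ is determined up to isomorphism by its planar algebra, nor whether every finite index subfactor of $M$ is isomorphic to $M$.

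The proof combines two known ideas. One is the contraction of a unitary group by rescaling an interval, due to Dixmier and Douady \cite{DD}. Related contractions appear in \cite{Won} for the Hilbert cube and in \cite{DP} for strongly self-absorbing $C^*$-algebras. The other is the construction of subfactors as amalgamated free products, due to Popa \cite{Pop2,Pop4} and R\u{a}dulescu \cite{Rad2}, which we use in the semifinite form of \cite{PS,GJS2}. What we add is that these ideas apply to arbitrary subfactors of $M$. All those with a given planar algebra can be placed in a single semicircular algebra over the principal graph, and there they can be spliced continuously.

The paper is organised as follows. In \S 1 we recall the semicircular algebra over an atomic base and give - see Proposition \ref{normal} - a normal form for atomic subalgebras of $M\otimes B(\ell^2)$. In \S 2 we splice endomorphisms of this algebra and compute - see Proposition \ref{inter} - the intertwiners of the result. As a first consequence, \S 3 shows - see Theorem \ref{aut} - that $\Aut(M)$ is contractible. In \S 4 we encode the subfactors with planar algebra $P$ by a space of endomorphisms and prove - see Theorem \ref{real} - that this space is contractible. Finally, \S 5 proves Theorem \ref{main} and applies it to the GJS construction.

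\section{The semicircular algebra over an atomic base}

This section identifies $M\otimes B(\ell^2)$, together with a given atomic subalgebra, with an operator valued semicircular algebra. All von Neumann algebras have separable predual. All homomorphisms between them are normal, unital and $*$-preserving.

Let $A$ have a faithful normal semifinite trace $\Tr$ and let $K=L^2([0,1];\mathbb R)$. We write $L(A)$ for the algebra generated by $A$ and the $A$-valued semicircular system of \cite{Shl2} with covariance $\Tr$, indexed by $K$. Its generators over $A$ are bounded operators written $ps(\xi)q$, where $\xi\in K$ and $p,q\in A$ are projections of finite trace. They are real linear in $\xi$, are compatible with cutting down $p$ and $q$, and satisfy $(ps(\xi)q)^*=qs(\xi)p$. There is a faithful normal conditional expectation $E_A:L(A)\to A$ with
$$
E_A\big(ps(\xi)q\cdot a\cdot q's(\eta)p'\big)=\langle\xi,\eta\rangle\Tr(qaq')\,pp'\qquad(a\in A),
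$$
and $\Tr\circ E_A$ is a trace, again denoted $\Tr$. We have
\begin{equation}\label{norms}
\begin{aligned}
\|ps(\xi)q\|&\le\big(\Tr(p)^{1/2}+\Tr(q)^{1/2}\big)\|\xi\|,\\
\|ps(\xi)q\|_2&=\Tr(p)^{1/2}\Tr(q)^{1/2}\|\xi\|.
\end{aligned}
\end{equation}
For $A=\C$ this is Voiculescu's free Gaussian algebra, so $L(\C)\cong M$. For $A=\ell^\infty(V)$ it is the analogue of the graph algebra of \cite{KS} for the graph with vertex set $V$ and infinitely many edges joining each pair of vertices.

We use the following facts. The first three are from \cite{Shl2} and the last is from \cite{Rad1,Shl1}.
\begin{itemize}
\item[(S1)] Orthogonal subspaces of $K$ generate subalgebras that are free with amalgamation over $A$.
\item[(S2)] An isometry $U$ of $K$ induces an endomorphism of $L(A)$ that fixes $A$, commutes with $E_A$ and sends $ps(\xi)q$ to $ps(U\xi)q$. An automorphism $\beta$ of $A$ with $\Tr\circ\beta=r\Tr$ extends to an automorphism of $L(A)$ that scales the trace by $r$ and sends $ps(\xi)q$ to $r^{-1/2}\beta(p)s(\xi)\beta(q)$.
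\item[(S3)] An $A$-valued semicircular system with covariance $\eta$ which is free over $A$ from an algebra $D\supseteq A$ is a $D$-valued semicircular system with covariance $\eta\circ E_A$.
\item[(S4)] If $D=L^\infty(0,\infty)$ with Lebesgue measure, then $L(D)\cong M\otimes B(\ell^2)$.
\end{itemize}
By (S2) and (S4), $M\otimes B(\ell^2)$ has automorphisms scaling the trace by any positive number. In particular, each of its non-zero finite corners is isomorphic to $M$.

By an \emph{atomic base} we mean an algebra $A=\bigoplus_{x\in V}B(\ell^2)$, with $V$ finite or countable, equipped with a faithful normal semifinite trace.

\begin{lemma}\label{type}
For any atomic base $A$, we have $L(A)\cong M\otimes B(\ell^2)$.
\end{lemma}

\begin{proof}
Let $e^x_{ij}$ be matrix units for $A$ and $(\xi_n)$ an orthonormal basis of $K$. Put $e=\sum_x e^x_{11}$. The corner $eL(A)e$ is generated by $eAe=\ell^\infty(V)$ and the elements $e^x_{1i}s(\xi_n)e^y_{j1}$. Take real and imaginary parts of these when $x=y$. The covariance formula then shows that they consist of infinitely many semicircular elements at each vertex and infinitely many circular elements for each pair of distinct vertices, all free over $eAe$.

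Set aside one semicircular element at each vertex. Together with $eAe$ these generate a diffuse abelian algebra $D\cong L^\infty(0,T)$, where $T=\Tr(e)$. After relabelling and rescaling, the remaining elements are the matrix blocks of infinitely many $eAe$-valued semicircular elements with covariance $\Tr$. They are free from $D$ over $eAe$, so $eL(A)e\cong L(D)$ by (S3). This algebra is $L^\infty(0,1)*M\cong M$ if $T<\infty$, and is $M\otimes B(\ell^2)$ by (S4) if $T=\infty$. Finally, $L(A)\cong eL(A)e\otimes B(\ell^2)$.
\end{proof}

\begin{proposition}\label{normal}
Let $\CM\cong M\otimes B(\ell^2)$ carry a faithful normal semifinite trace, and let $A\subseteq\CM$ be a unital, trace preserving inclusion of an atomic base. Then there is a trace preserving isomorphism $\CM\to L(A)$ which is the identity on $A$.
\end{proposition}

\begin{proof}
Lemma \ref{type} gives an isomorphism $\kappa:\CM\to L(A)$. After composing with a trace scaling automorphism, we may assume that $\kappa$ preserves the trace. The projections $\kappa(e^x_{11})$ and $e^x_{11}$ then have the same finite trace in a factor, so there is a partial isometry $y_x$ from the first to the second. The unitary $U=\sum_{x,i}e^x_{i1}y_x\kappa(e^x_{1i})$ satisfies $U\kappa(a)U^*=a$ for $a\in A$. Thus $U\kappa(\cdot)U^*$ is the required isomorphism.
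\end{proof}

\section{Splicing endomorphisms}

Throughout this section $A$ is $\C$ or an atomic base, $L=L(A)$, and $\phi$ is an endomorphism of $A$ with $\Tr\circ\phi=\lambda\Tr$ for some $\lambda>0$. Our aim is to join any two suitable extensions of $\phi$ to $L$ by a path, along which only their common intertwiners in $A$ survive.

Let $\CE(\phi)$ be the set of endomorphisms $\gamma$ of $L$ such that
$$
\gamma|_A=\phi\quad\text{and}\quad E_A\circ\gamma=\phi\circ E_A .
$$
Such a $\gamma$ scales the trace by $\lambda$, so $\lambda^{-1/2}\gamma$ is an isometry of $L^2(L)$. We give $\CE(\phi)$ the topology of pointwise convergence on $L^2(L)$. The finite rank elements of $A$ and the elements $ps(\xi)q$, with $p,q$ of finite rank, generate a $*$-algebra dense in $L^2(L)$. Hence convergence in $\CE(\phi)$ need only be checked on the $ps(\xi)q$.

For an interval $I=[a,a+l]\subseteq[0,1]$ with $l>0$, let $U_I$ be the isometry of $K$ onto $L^2(I;\mathbb R)$ given by $(U_I\xi)(a+lr)=l^{-1/2}\xi(r)$. Let $\iota_I$ be the induced endomorphism of $L$ and $L_I$ its range. For $0<t<1$ put $I=[0,t]$ and $J=[t,1]$. By (S1) we have $L=L_I*_AL_J$.

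\begin{lemma}\label{splice}
For $\gamma,\gamma'\in\CE(\phi)$ and $0<t<1$ there is a unique $\gamma\#_t\gamma'\in\CE(\phi)$ with
$$
(\gamma\#_t\gamma')\circ\iota_I=\iota_I\circ\gamma\quad\text{and}\quad(\gamma\#_t\gamma')\circ\iota_J=\iota_J\circ\gamma'.
$$
If we set $\gamma\#_1\gamma'=\gamma$ and $\gamma\#_0\gamma'=\gamma'$, then $(\gamma,\gamma',t)\mapsto\gamma\#_t\gamma'$ is continuous on $\CE(\phi)\times\CE(\phi)\times[0,1]$.
\end{lemma}

\begin{proof}
The endomorphisms $\iota_I\gamma\iota_I^{-1}$ of $L_I$ and $\iota_J\gamma'\iota_J^{-1}$ of $L_J$ both restrict to $\phi$ on $A$. They therefore define a homomorphism $\pi$ from the algebraic amalgamated free product into $L$. Both preserve $\ker E_A$, so $\pi$ takes alternating products of centred elements to products of the same kind. By freeness, $E_A\circ\pi=\phi\circ E_A$.

Fix a faithful normal state $\psi$ on $A$. Then $\pi$ carries the faithful normal state $\psi\phi E_A$ to the faithful normal state $\psi E_A$. Hence it descends to the algebra generated by $L_I$ and $L_J$ and extends normally to $L$. This proves existence, and uniqueness is clear.

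For continuity, write $\xi=U_IU_I^*\xi+U_JU_J^*\xi$. Then
\begin{equation}\label{formula}
(\gamma\#_t\gamma')\big(ps(\xi)q\big)=\iota_I\gamma\big(ps(U_I^*\xi)q\big)+\iota_J\gamma'\big(ps(U_J^*\xi)q\big).
\end{equation}
For $0<t\le1$ the operators $U_I$ and $U_I^*$ are strongly continuous in $t$, and they equal $1$ at $t=1$. By (\ref{norms}), the isometry $\iota_I$ of $L^2(L)$ is then strongly continuous too. So the first term of (\ref{formula}) is jointly continuous in $(\gamma,t)$ for $t>0$. Its $2$-norm is a constant, independent of $\gamma$, times $\|\xi|_{[0,t]}\|$. It therefore tends to $0$ as $t\to0$, uniformly in $\gamma$. The second term is treated symmetrically.
\end{proof}

For endomorphisms $\alpha,\beta$ of $L$, we write
$$
\Hom(\alpha,\beta)=\{T\in L:T\alpha(x)=\beta(x)T\text{ for all }x\in L\}.
$$
The next lemma is the usual mixing property of free products - see \cite{Pop1} and \cite[Theorem 1.1]{IPP}. We include the proof since our trace may be infinite.

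\begin{lemma}\label{mixing}
Let $(a_n),(b_n)$ be bounded sequences in $L_I$ with $a_n\to0$ weakly. Then $a_n\eta b_n\to0$ weakly for every $\eta\in L^2(L)\ominus L^2(L_I)$.
\end{lemma}

\begin{proof}
The space $L^2(L)\ominus L^2(L_I)$ is an $L_I$-bimodule. It is the closed span of vectors $xyx'$, where $x,x'\in L_I$ and $y$ is an alternating product of centred elements that begins and ends in $L_J$. We may also require that $y=fyf$ for a finite rank projection $f\in A$. Take two such vectors $xyx'$ and $x_1y_1x_1'$, with the same $f$. Put $c_n=x_1^*a_nx$ and $d_n=x'b_nx_1'^*$. Freeness gives
$$
\langle a_nxyx'b_n,\,x_1y_1x_1'\rangle=\Tr(y_1^*c_ny\,d_n)=\Tr\big(y_1^*E_A(c_n)y\,d_n\big).
$$
The modulus of this is at most $\|fE_A(c_n)f\|\,\|y_1\|_2\|y\|_2\|d_n\|$. It tends to $0$, since $c_n\to0$ weakly and $fAf$ is finite dimensional.
\end{proof}

\begin{proposition}\label{inter}
Let $\gamma,\gamma'\in\CE(\phi)$, $0<t<1$ and $\sigma=\gamma\#_t\gamma'$. For all $k,l\ge0$,
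$$
\Hom(\sigma^k,\sigma^l)=A\cap\Hom(\gamma^k,\gamma^l)\cap\Hom(\gamma'^k,\gamma'^l).
$$
\end{proposition}

\begin{proof}
Let $T\in\Hom(\sigma^k,\sigma^l)$ and put $S=T-E_{L_I}(T)$. Since $\sigma$ preserves $L_I$, we have $S\sigma^k(x)=\sigma^l(x)S$ for $x\in L_I$. Let $p\in A$ be a non-zero finite rank projection, and $z$ a Haar unitary in the $II_1$ factor $pL_Ip$. The vector $\eta=S\sigma^k(p)$ lies in $L^2(L)\ominus L^2(L_I)$ and satisfies
$$
\eta=\sigma^l(z^n)\,\eta\,\sigma^k(z^n)^*\quad\text{for all }n.
$$
By Lemma \ref{mixing}, $\eta=0$. Letting $p$ increase to $1$ gives $S=0$, so $T\in L_I$. Likewise $T\in L_J$, and hence $T\in L_I\cap L_J=A$.

Now let $T$ be any element of $A$. It is fixed by $\iota_I$, and $\sigma^k\iota_I=\iota_I\gamma^k$. So $T$ intertwines $\sigma^k$ and $\sigma^l$ on $L_I$ exactly when $T\in\Hom(\gamma^k,\gamma^l)$. The same holds for $L_J$ and $\gamma'$, and these two algebras generate $L$.
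\end{proof}

\section{The automorphism group of the free group factor}

In this section we take $A=\C$ and $\phi=\id$, so that $L=M$. We give $\Aut(M)$ the topology of pointwise $\|\cdot\|_2$-convergence. Part (1) of the next theorem was proved for the hyperfinite factor by Popa and Takesaki \cite{PT}.

\begin{theorem}\label{aut}
\begin{enumerate}
\item The group $\Aut(M)$ is contractible and locally contractible.
\item For every countable group $G$, the space of outer actions of $G$ on $M$ is contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
The uniqueness in Lemma \ref{splice} gives
$$
(\alpha\#_t\alpha')(\beta\#_t\beta')=\alpha\beta\,\#_t\,\alpha'\beta'\quad\text{and}\quad\id\#_t\id=\id.
$$
So a splice of automorphisms is an automorphism, and $(\alpha,t)\mapsto\alpha\#_t\id$ contracts $\Aut(M)$ to $\id$. This contraction fixes $\id$. By compactness of $[0,1]$, every neighbourhood of $\id$ contains a smaller one that stays inside it during the contraction. Translation gives the same at every point, which proves (1).

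For (2), fix an outer action $\beta$, for instance the free Bernoulli action. If $\alpha$ is any outer action, then $g\mapsto\alpha_g\#_t\beta_g$ is an action. For $g\ne1$ and $0<t<1$, Proposition \ref{inter} gives $\Hom(\id,\alpha_g\#_t\beta_g)\subseteq\Hom(\id,\beta_g)=\{0\}$. So this action is outer, and we obtain a contraction to $\beta$.
\end{proof}

\section{The space of realizations of a planar algebra}

Fix a subfactor planar algebra $P$ of index $\lambda$. In this section we associate to $P$ an atomic base $A$ and an endomorphism $\phi$ of $A$. We then describe the subfactors of $M$ with planar algebra $P$ by elements of $\CE(\phi)$. These elements are Longo's canonical endomorphisms \cite{Lon}.

We first recall the dictionary between planar algebras and bimodules - see \cite{Bis,Jon2,Lon}. Let $N\subseteq M$ have index $\lambda$, and choose a downward basic construction $B\subseteq N\subseteq M$. Let $Q$ be the $B$-bimodule $L^2(N)$ and $Q^k$ its $k$-th tensor power over $B$. Then $M$ is the commutant of the right action of $B$ on $Q$. The inclusion of $L^2(B)$ and the normalised adjoint of multiplication are isometric bimodule maps $w_0:Q^0\to Q$ and $v_0:Q\to Q^2$. They make $Q$ a $Q$-system.

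We say that $N$ \emph{carries} $P$ in either of the following two cases.
\begin{itemize}
\item[(a)] $N\subseteq M$ is extremal with planar algebra $P$. Here we let $\CC$ consist of all bimodule maps between the $Q^k$.
\item[(b)] $P$ is the Temperley-Lieb subfactor planar algebra of index $\lambda$, and $N$ is any subfactor of index $\lambda$. Here we let $\CC$ be the $C^*$-tensor subcategory generated by $w_0$ and $v_0$.
\end{itemize}
In both cases the $C^*$-tensor category $\CC$, with its morphisms $w_0,v_0$, depends up to isomorphism only on $P$. So does the trace on the endomorphisms of $Q^k$ given by right $B$-dimension, which is the unnormalised picture trace. In case (b) these statements follow from the Jones relations and the Markov property of the trace, and do not need extremality.

Suppose that $N$ carries $P$. Let $H$ be the direct sum of countably infinitely many copies of each $Q^k$, $k\ge0$. Let $\CM$ be the commutant of the right action of $B$ on $H$, with the trace $\Tr$ given by right $B$-dimension. This is a $II_\infty$ factor having $M$ as a corner, so $\CM\cong M\otimes B(\ell^2)$.

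Let $A\subseteq\CM$ consist of the operators all of whose matrix entries lie in $\CC$. It is an atomic base, with one summand for each simple subobject of the $Q^k$ up to isomorphism. These are the even vertices of one of the principal graphs of $P$. Each such object has infinite multiplicity in both $H$ and $H\otimes_BQ$. Hence there is a unitary $u:H\otimes_BQ\to H$ with entries in $\CC$, which we choose once and for all in terms of $P$. Define
$$
\gamma_N(x)=u(x\otimes1)u^*\quad(x\in\CM),\qquad\phi=\gamma_N|_A .
$$
Then $\phi(A)\subseteq A$ and $\Tr\circ\gamma_N=\lambda\Tr$.

Put $u_0=1$ and $u_{k+1}=u(u_k\otimes1)$, so that $\gamma_N^k(x)=u_k(x\otimes1)u_k^*$. For a bimodule map $T:Q^k\to Q^l$, let $\widehat T=u_l(1\otimes T)u_k^*$. Set
$$
A_{k,l}=\{\widehat T:T\in\CC(Q^k,Q^l)\},\qquad w=\widehat{w_0},\qquad v=\widehat{v_0}.
$$
Let $p\in A$ be the projection onto one copy of $Q^0$, and put $q=\phi(p)$. \emph{The data $(A,\Tr,\phi,A_{k,l},v,w,p)$ depend only on $P$.} The elements $v,w$ are isometries, and the $Q$-system axioms become the following identities in $A$:
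\begin{equation}\label{qsys}
v^2=\phi(v)v,\qquad vv^*=\phi(v^*)v,\qquad w^*v=\phi(w^*)v=\lambda^{-1/2}.
\end{equation}

\begin{definition}
A \emph{realization} of $P$ is an element $\gamma\in\CE(\phi)$ such that $\Hom(\gamma^k,\gamma^l)=A_{k,l}$ for all $k,l\ge0$. We write $\CR(P)$ for the space of realizations. For any $\gamma\in\CE(\phi)$, and with $L=L(A)$, we put
$$
E_\gamma(x)=v^*\gamma(x)v\quad(x\in L)\qquad\text{and}\qquad N(\gamma)=E_\gamma(qLq).
$$
\end{definition}

\begin{proposition}\label{encode}
Suppose that $N\subseteq M$ carries $P$. Then there are $\gamma\in\CE(\phi)$ and an isomorphism $\kappa:M\to qLq$ such that $\kappa\circ E_N=E_\gamma\circ\kappa$ and
\begin{equation}\label{weak}
A\cap\Hom(\gamma^k,\gamma^l)=A_{k,l}\quad\text{for all }k,l\ge0.
\end{equation}
In case (a), $\gamma$ is a realization of $P$.
\end{proposition}

\begin{proof}
By Proposition \ref{normal} we may identify $\CM$ with $L$ over $A$. Let $\gamma=\gamma_N$. The unitary $u$ identifies $Q^0\otimes_BQ=Q$ with $qH$, and this gives $\kappa$.

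Let $\CN\subseteq L$ be the image under $u$ of the commutant of the right action of $N$ on $H\otimes_BL^2(N)$. Then $\CN\subseteq L$ is an amplification of $N\subseteq M$, with $q\CN q=\kappa(N)$. The map $E_\gamma$ is a conditional expectation onto $\CN$ \cite{Lon}. By (\ref{qsys}) it sends the Jones projection $ww^*$ to $\lambda^{-1}$. It is therefore the trace preserving one, and $\kappa E_N=E_\gamma\kappa$.

We next check that $\gamma\in\CE(\phi)$. For $y\in\CN$ the element $\gamma(w^*yw)$ is the trace preserving expectation of $y$ onto $\gamma(L)$, since this map is the amplification of $E_B$. For $a\in A$, let $\Psi(a)=w^*v^*\phi(a)vw$, which lies in $A$. Then $\gamma(\Psi(a))$ is the expectation of $a$ onto $\gamma(L)$. So for integrable $x\in L$,
$$
\Tr(\gamma(x)a)=\lambda\Tr(x\Psi(a))=\lambda\Tr(E_A(x)\Psi(a))=\Tr(\phi(E_A(x))a).
$$
Hence $E_A\gamma=\phi E_A$.

Finally, $H$ is a Morita equivalence between $L$ and $B$. So $T\mapsto\widehat T$ is a bijection from the space of all bimodule maps $Q^k\to Q^l$ onto $\Hom(\gamma^k,\gamma^l)$. This proves the last assertion. If $\widehat T\in A$, then $1\otimes T=u_l^*\widehat Tu_k$ has all its entries in $\CC$. One of these entries is $T$ itself, because $Q^0$ is a summand of $H$. This proves (\ref{weak}).
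\end{proof}

By \cite{PS}, some subfactor of $M$ has planar algebra $P$. Thus $\CR(P)$ is not empty. We now go in the opposite direction.

\begin{proposition}\label{decode}
For every $\gamma\in\CR(P)$, $N(\gamma)\subseteq qLq$ is an extremal subfactor with planar algebra $P$. Its trace preserving conditional expectation is the restriction of $E_\gamma$.
\end{proposition}

\begin{proof}
We repeat Longo's reconstruction, keeping track of which data are used. Write $E=E_\gamma$ and $\CN=\{y\in L:vy=\gamma(y)v\}$. Recall that $w\in\Hom(\id,\gamma)$ and $v\in\Hom(\gamma,\gamma^2)$. The set $\CN$ is a weakly closed algebra on which $E$ is the identity, and it contains $\gamma(L)$ and $v$. By (\ref{qsys}),
$$
vE(x)=\gamma(v^*)v\gamma(x)v=\gamma(v^*)\gamma^2(x)\gamma(v)v=\gamma(E(x))v .
$$
So $\CN$ is the range of $E$. It follows that $\CN$ is the von Neumann algebra generated by $\gamma(L)$ and $v$, and that $E$ is a conditional expectation onto it.

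The restriction of $E$ to $A$ does not depend on $\gamma$, and it preserves the trace by the proof of Proposition \ref{encode}. Since $E_A\gamma=\phi E_A$, the map $E$ commutes with $E_A$. Hence $E$ preserves the trace on $L$. As $q\in\CN$, we have $N(\gamma)=q\CN q$.

Put $e=ww^*$, $f=vv^*$ and $F(y)=\gamma(w^*yw)$ for $y\in\CN$. Then $F$ is a conditional expectation onto $\gamma(L)$, and (\ref{qsys}) gives $E(e)=F(f)=\lambda^{-1}$. The map $F$ preserves the trace, since $\Tr(F(y))=\lambda\Tr(ye)=\Tr(y)$ for integrable $y\in\CN$. For $x\in L$ and $y\in\CN$, the intertwining relations and (\ref{qsys}) give
\begin{align*}
eye&=F(y)e,& x&=\lambda^{3/2}E(xw^*)\,e\,v,\\
f\gamma(x)f&=\gamma(E(x))f,& y&=\lambda\,\gamma(w^*y)\,f\,\gamma(w).
\end{align*}
By the usual characterisation of the basic construction \cite{PP},
$$
L\supseteq\CN\supseteq\gamma(L)\supseteq\gamma(\CN)\supseteq\gamma^2(L)\supseteq\cdots
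$$
is a Jones tunnel of index $\lambda$, with Jones projections $e,f,\phi(e),\phi(f),\dots$.

Because $\gamma$ is a realization,
$$
\gamma^k(L)'\cap L=A_{k,k}\quad\text{and}\quad\gamma^k(\CN)'\cap L=A_{k+1,k+1}\cap\{\phi^k(v),\phi^k(v^*)\}'.
$$
An element $a$ of one of these algebras lies in $\CN$ exactly when $va=\phi(a)v$. The normalised trace on $A_{k,k}$ is $a\mapsto\lambda^{-k}\Tr(a\phi^k(p))$. So the centre of $\CN$, and the higher relative commutants with their trace and Jones projections, are described inside $A$ without reference to $\gamma$. They are therefore the same for all realizations.

For the realization that Proposition \ref{encode} assigns to a subfactor with planar algebra $P$, the centre is trivial and the standard invariant is that of $P$. The same is thus true for $\gamma$. Cutting down by $q\in\CN$ does not change the standard invariant, and the standard invariant determines the planar algebra \cite{Jon2}.
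\end{proof}

\begin{theorem}\label{real}
For every subfactor planar algebra $P$, the space $\CR(P)$ is contractible. Up to isomorphism, the extremal subfactors of $M$ with planar algebra $P$ are exactly the $N(\gamma)\subseteq qLq$ with $\gamma\in\CR(P)$.
\end{theorem}

\begin{proof}
Fix $\gamma_0\in\CR(P)$. By Proposition \ref{inter}, $\gamma\#_t\gamma_0\in\CR(P)$ whenever $\gamma\in\CR(P)$. By Lemma \ref{splice} this is a contraction to $\gamma_0$. The second assertion combines Propositions \ref{encode} and \ref{decode}.
\end{proof}

\section{Deformation to the GJS subfactor}

It remains to translate these results into deformations inside $M$, and to vary the index. For the latter we use Jones's locally trivial subfactors \cite{Jon1}.

\begin{lemma}\label{loc}
There are subfactors $T_r\subseteq M$, $0<r<1$, of index $\frac1r+\frac1{1-r}$, such that $E_{T_r}(x)$ is $\|\cdot\|_2$-continuous in $r$ for every $x\in M$.
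\end{lemma}

\begin{proof}
Let $D=L^\infty(0,\infty)$ and let $\chi_r\in D$ be the indicator function of $(0,r)$. Identify $M$ with $\chi_1L(D)\chi_1$. By (S2), dilation by $r$ extends to an automorphism $\beta_r$ of $L(D)$ with $\beta_r(\chi_1)=\chi_r$. The formula in (S2) shows that $\beta_r$ is pointwise $\|\cdot\|_2$-continuous in $r$ and that $\beta_r^{-1}=\beta_{1/r}$. The reflection of $(0,1)$, extended by the identity to $(0,\infty)$, similarly gives a trace preserving automorphism $\rho$.

The maps $\theta_r=\beta_r$ and $\theta_r'=\rho\beta_{1-r}$ take $M$ isomorphically onto its corners by $\chi_r$ and by $\chi_r'=\chi_1-\chi_r$. The subfactor $T_r=\{\theta_r(y)+\theta_r'(y):y\in M\}$ has the stated index by the local index formula \cite{Jon1}. We have $E_{T_r}(x)=\theta_r(y)+\theta_r'(y)$, where
$$
y=r\,\theta_r^{-1}(\chi_rx\chi_r)+(1-r)\,\theta_r'^{-1}(\chi_r'x\chi_r').
$$
This is continuous in $r$.
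\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove (1) and (2) together. In case (2), let $P$ be the Temperley-Lieb planar algebra of the common index. In either case $N_0$ and $N_1$ both carry $P$. Let $(\gamma_0,\kappa_0)$ and $(\gamma_1,\kappa_1)$ be given by Proposition \ref{encode}, and put $\gamma_t=\gamma_1\#_t\gamma_0$. This is a continuous path in $\CE(\phi)$ from $\gamma_0$ to $\gamma_1$.

For $0<t<1$, Proposition \ref{inter} and equation (\ref{weak}) show that $\gamma_t\in\CR(P)$. By Proposition \ref{decode}, $N(\gamma_t)\subseteq qLq$ is then extremal with planar algebra $P$. At the endpoints, $N(\gamma_i)=\kappa_i(N_i)$. For every $t\in[0,1]$ the trace preserving expectation onto $N(\gamma_t)$ is $x\mapsto v^*\gamma_t(x)v$, which is continuous in $t$.

By Theorem \ref{aut} there is a continuous path $\alpha_t$ in $\Aut(M)$ from $\id$ to $\kappa_1^{-1}\kappa_0$. Then
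$$
N_t=\alpha_t\kappa_0^{-1}(N(\gamma_t))
$$
is a deformation from $N_0$ to $N_1$ with the required planar algebras.

For (3), the index takes values in $\{4\cos^2(\pi/n):n\ge3\}\cup[4,\infty)$ by \cite{Jon1}. Along a deformation it stays in one connected component of this set, so the condition is necessary. If the indices are equal, apply (2). If both are at least $4$, choose $r_0,r_1$ with $[M:T_{r_i}]=[M:N_i]$. Join $N_i$ to $T_{r_i}$ by (2), and join $T_{r_0}$ to $T_{r_1}$ by Lemma \ref{loc}.
\end{proof}

So far we have used only that $M=LF(\infty)$. The isomorphism of \cite{OAI} transfers the results to $LF(r)$ for finite $r$. It also lets us regard the GJS subfactor of any planar algebra as a subfactor of $M$.

\begin{corollary}
Every extremal finite index subfactor of the free group factor is joined to the GJS subfactor of its planar algebra by a deformation with constant planar algebra. Every finite index subfactor is a limit, for pointwise convergence of conditional expectations, of irreducible subfactors of the same index with Temperley-Lieb planar algebra.
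\end{corollary}

\begin{proof}
The GJS subfactor $M_0\subseteq M_1$ of $P$ has planar algebra $P$ by \cite{GJS1}, and $M_1\cong M$ by \cite{KS,GJS2,Har} and \cite{OAI}. The first assertion now follows from Theorem \ref{main}(1). For the second, apply Theorem \ref{main}(2) with $N_0=N_1$ and let $t\to0$.
\end{proof}

\begin{remark}
For $0<t<1$ the endomorphisms $\gamma_1\#_t\gamma_0$ are all conjugate to the free product of $\gamma_1$ and $\gamma_0$ over $A$. The isomorphism class of the subfactor can therefore change only at the two ends of the path. Our method does not tell whether it changes there, which is why the isomorphism questions in the introduction remain open.
\end{remark}

\end{document}
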